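\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\br}{\bm{r}}

\title{The spectra of the Neumann--Poincar\'e operator at a rotationally symmetric conical point: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Helsing and Perfekt determined the essential spectrum of the adjoint Neumann--Poincar\'e operator of a closed surface of revolution with a conical point. They did so on the energy space and on $L^2$, where they also computed the Fredholm index. We give a short proof of both theorems, for generating curves of class $C^3$ rather than $C^5$. One Taylor expansion of the kernel yields two facts. Up to a compact error, the operator is a direct sum of Wiener--Hopf operators with integrable kernels. Up to a Hilbert--Schmidt error, it is self-adjoint on $L^2$ weighted by the distance to the vertex. An elementary operator lemma then carries the essential spectrum from this weighted space to the energy space.
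\end{abstract}

\section{Introduction}

Let $\Gamma$ be the boundary of a bounded Lipschitz domain in $\R^3$, with surface measure $d\sigma$ and outward unit normal $\bm\nu_{\br}$. The subject of this note is the adjoint Neumann--Poincar\'e operator
\[
K^\Gamma f(\br)=\frac1{2\pi}\int_\Gamma K^\Gamma(\br,\br')f(\br')\,d\sigma(\br'),
\qquad
K^\Gamma(\br,\br')=\frac{\langle \br-\br',\bm\nu_{\br}\rangle}{|\br-\br'|^3}.
\]
The transmission problem for an inclusion of relative permittivity $\epsilon$ reduces to an equation for $K^\Gamma-z$, with $z=(\epsilon+1)/(\epsilon-1)$. It is usually posed either in $L^2(\Gamma)$ or in the energy space $\E$, on which $K^\Gamma$ is self-adjoint.

Singular points of $\Gamma$ produce essential spectrum, which differs between these two spaces. For corners in the plane, see \cite{Mit02} for the $L^p$-theory and \cite{BZ19,PP17} for the energy space. In three dimensions, the convolution structure of layer potentials on straight cones was developed in \cite{FJL77,QN12}. Helsing and Perfekt \cite{HP18} treated closed surfaces of revolution with a conical point, and our aim is to simplify the proofs of their two main theorems.

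Let the conical point have opening angle $2\alpha$, where $0<\alpha<\pi$ and $\alpha\ne\pi/2$. Write $P^n_\lambda(x)$, $-1<x<1$, for the associated Legendre function of the first kind, and $\dot P^n_\lambda$ for its $x$-derivative. For $n\in\Z$, put
\begin{equation}\label{eq:Lambda}
\Lambda_n(\lambda)=
\frac{P^n_\lambda(\cos\alpha)\dot P^n_\lambda(-\cos\alpha)-P^n_\lambda(-\cos\alpha)\dot P^n_\lambda(\cos\alpha)}
{P^n_\lambda(\cos\alpha)\dot P^n_\lambda(-\cos\alpha)+P^n_\lambda(-\cos\alpha)\dot P^n_\lambda(\cos\alpha)}.
\end{equation}
We will see that $\Lambda_n$ is continuous on the strip $-1\le\re\lambda\le0$, once removable singularities are filled in, and tends to $0$ at both ends of the strip. Let
\[
\Pi_n=\{\Lambda_n(i\xi):-\infty\le\xi\le\infty\},
\qquad
\Sigma_n=\{\Lambda_n(-\tfrac12+i\xi):-\infty\le\xi\le\infty\}.
\]
We orient the closed curve $\Pi_n$ by $\xi\mapsto\Lambda_n(-i\xi)$ (see Remark~\ref{rmk:orient}) and denote its winding number about $z$ by $W(z,\Pi_n)$. A point $z\notin\Pi_n$ is \emph{inside} $\Pi_n$ if $W(z,\Pi_n)\ne0$, and \emph{outside} otherwise.

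In both theorems, $\Gamma$ is a closed surface of revolution with a conical point of opening angle $2\alpha$, generated by a $C^3$-curve as in Section~\ref{sec:surf}. For $C^5$-curves they are Theorems 5.5 and 6.3 of \cite{HP18}.

\begin{thm}\label{thm:L2}
The operator $K^\Gamma\colon L^2(\Gamma)\to L^2(\Gamma)$ has the following properties.
\begin{enumerate}
\item[\rm(i)] $\sigma_{\ess}(K^\Gamma,L^2)=\bigcup_{n\in\Z}\Pi_n$.
\item[\rm(ii)] For $z\notin\sigma_{\ess}(K^\Gamma,L^2)$, the numbers $W(z,\Pi_n)$ are non-positive, only finitely many are non-zero, and
\[
\ind(K^\Gamma-z)=\sum_{n\in\Z}W(z,\Pi_n)=W(z,\Pi_0)+2\sum_{n=1}^\infty W(z,\Pi_n).
\]
Thus the index is zero exactly when $z$ is outside all the curves, and the spectrum contains the inside of every $\Pi_n$.
\item[\rm(iii)] For non-real $z$ the operator $K^\Gamma-z$ is injective, so that its index is $-\codim\ran(K^\Gamma-z)$. If $\ind(K^\Gamma-z)=0$, then $K^\Gamma-z$ is invertible or $z$ is a real eigenvalue.
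\end{enumerate}
\end{thm}

\begin{thm}\label{thm:E}
The sets $\Sigma_n$ and their union are compact real intervals, and
\[
\sigma_{\ess}(K^\Gamma,\E)=\bigcup_{n\in\Z}\Sigma_n .
\]
The rest of $\sigma(K^\Gamma,\E)$ consists of at most countably many real eigenvalues, which can accumulate only at this interval.
\end{thm}

The original proofs compare $\Gamma$ with a straight cone by means of Riesz transforms on Lipschitz surfaces, and estimate the Fourier modes through hypergeometric series. The $L^2$-theorem then rests on the calculus of Mellin pseudodifferential operators. The energy space theorem requires in addition a spectral resolution on the infinite cone, a second comparison in $H^1$, interpolation of compactness, and a localization of singular sequences.

Later work has supplied alternatives to some of these steps. Localization and deformation results on $L^2$ are proved in \cite{CHPV23}, following Medkov\'a. In \cite{LPS22} the modal estimates are refined, and it is indicated how a comparison on $L^2$ passes to $\E$ by extrapolation of compactness. Closest to our treatment of $\E$ is the work of de Le\'on-Contreras and Perfekt on polyhedra \cite{LP23}. They use a weighted $L^2$-space with the scaling of the energy space, together with an analysis on infinite cones, extrapolation, and singular sequences.

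From \cite{HP18} we keep the comparison with a cone, the separation of Fourier modes, and the use of the transmission problem to find the symbol. We also use their observation that $tK^\Gamma(\br,\br')$ is a symmetric kernel when $\Gamma$ is a straight circular cone, $t$ being the distance from $\br$ to the vertex. Our main point is that on a curved surface this symmetry holds up to a \emph{bounded} error. Consequently $K^\Gamma$ has a Hilbert--Schmidt imaginary part on $L^2(\Gamma,t\,d\sigma)$. For abstract reasons it then differs from its realization on $\E$ by a Hilbert--Schmidt operator, up to unitary equivalence. None of the tools listed in the two preceding paragraphs is needed, apart from the weighted space. The abstract step belongs to the theory of spaces with two norms, due to Krein \cite{Kre98} and Lax \cite{Lax54}; see also \cite{KP18}.

Section~\ref{sec:prelim} fixes notation and states the classical results that we use, chiefly Krein's theorem on Wiener--Hopf operators. Section~\ref{sec:cone} computes the symbol of the straight cone, and Section~\ref{sec:compare} contains the Taylor expansion. The two theorems are proved in Sections~\ref{sec:L2} and~\ref{sec:E}.

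\subsubsection*{Notation}
We write $A\lesssim B$ or $A=O(B)$ if $|A|\le CB$ with $C$ independent of the variables, and $A\simeq B$ if $A\lesssim B\lesssim A$. The essential spectrum of $T$ is the set of $z$ for which $T-z$ is not Fredholm, and $\ind T=\dim\ker T-\codim\ran T$. We let $\T=\R/2\pi\Z$.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Surfaces of revolution}\label{sec:surf}
Let $\gamma=(\gamma_1,\gamma_2)$ be a simple regular $C^3$-curve. Dilations do not affect the spectra, so we may parametrize $\gamma$ by arc length $t\in[0,1]$. We assume that $\gamma_1>0$ on $(0,1)$ and
\[
\gamma(0)=0,\quad \dot\gamma(0)=(\sin\alpha,\cos\alpha),\qquad
\gamma_1(1)=0,\quad\gamma_2(1)>0,\quad\dot\gamma_2(1)=0 .
\]
The surface $\Gamma$ consists of the points $\br=(\gamma_1(t)\cos\theta,\gamma_1(t)\sin\theta,\gamma_2(t))$. It is Lipschitz, with $d\sigma=\gamma_1(t)\,dt\,d\theta$ and $\bm\nu_{\br}=(\dot\gamma_2(t)\cos\theta,\dot\gamma_2(t)\sin\theta,-\dot\gamma_1(t))$. Since $\gamma_1(t)\le t$,
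\begin{equation}\label{eq:invt}
\int_\Gamma\frac{d\sigma}{t}<\infty .
\end{equation}

For two points $\br,\br'$ with coordinates $(t,\theta)$, $(t',\theta')$, we put
\[
\delta=|\br-\br'|,\qquad m=\gamma_1(t)\gamma_1(t')\bigl(1-\cos(\theta-\theta')\bigr).
\]
With $N=(\dot\gamma_2,-\dot\gamma_1)$, direct computation gives
\begin{equation}\label{eq:geom}
\delta^2=|\gamma(t)-\gamma(t')|^2+2m,\qquad
\langle\br-\br',\bm\nu_{\br}\rangle=\langle\gamma(t)-\gamma(t'),N(t)\rangle+\frac{\dot\gamma_2(t)}{\gamma_1(t)}\,m .
\end{equation}
As $\gamma$ is simple and regular, $|\gamma(t)-\gamma(t')|\simeq|t-t'|$. Hence
\begin{equation}\label{eq:delta}
\delta^2\simeq(t-t')^2+m .
\end{equation}

\subsection{Layer potentials and function spaces}
The single layer potential is $Sf(\bm x)=\frac1{2\pi}\int_\Gamma|\bm x-\br'|^{-1}f(\br')\,d\sigma(\br')$. Near a point where the surface and $f$ are smooth, $Sf$ is continuous and satisfies the jump relations \cite[Chapter 6]{Kress}
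\begin{equation}\label{eq:jump}
\partial^{\rm int}_{\bm\nu}Sf=f-K^\Gamma f,\qquad
\partial^{\rm ext}_{\bm\nu}Sf=-f-K^\Gamma f .
\end{equation}
These statements are local, so they also hold on an unbounded surface if the integral $Sf$ converges absolutely.

The energy space $\E$ is the completion of $L^2(\Gamma)$ in the norm $\|f\|_\E^2=\langle Sf,f\rangle_{L^2(\Gamma)}$. We take for granted two facts that underlie the statement of Theorem~\ref{thm:E} and hold on every closed Lipschitz surface \cite{KPS07,McL00,PP14}. First, $\E=H^{-1/2}(\Gamma)$ with equivalent norms. Second, $K^\Gamma$ extends from $L^2(\Gamma)$ to a bounded self-adjoint operator on $\E$.

We will work in the two spaces
\[
L^2_a=L^2(\Gamma,t^a\,d\sigma),\qquad a\in\{0,1\}.
\]
Note that $L^2_0=L^2(\Gamma)$ is dense in $L^2_1$.

\begin{lem}\label{lem:weak}
An integral operator whose kernel with respect to $d\sigma$ is $O(1/\delta)$ is compact on $L^2_0$ and on $L^2_1$.
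\end{lem}

\begin{proof}
On $L_0^2$, the part of the kernel where $\delta\ge\varepsilon$ is bounded, hence Hilbert--Schmidt. The remaining part has norm $O(\varepsilon)$ by Schur's test. Multiplication by $t^{1/2}$ maps $L_1^2$ unitarily onto $L_0^2$ and turns the kernel into one of size $O((t/t')^{1/2}/\delta)$. Where $t\le2t'$, this is again $O(1/\delta)$. Where $t>2t'$, we have $t\lesssim\delta$, so it is $O((tt')^{-1/2})$ and square integrable by \eqref{eq:invt}.
\end{proof}

\subsection{Wiener--Hopf operators}
For $h\in L^1(\R)$, let $\hat h(\xi)=\int_\R h(s)e^{i\xi s}\,ds$, and define $T_h$ on $L^2(\R_+)$ by
\[
T_hg(s)=\int_0^\infty h(s-s')g(s')\,ds' .
\]
Plancherel's theorem gives $\|T_h\|\le\sup|\hat h|$.

\begin{thm}[Krein \cite{Kre58}; see {\cite[Chapter XII]{GGK90}}]\label{thm:krein}
The operator $T_h-z$ is Fredholm if and only if $z$ does not lie on the closed curve $\xi\mapsto\hat h(-\xi)$, $-\infty\le\xi\le\infty$. Its index is then the winding number of this curve about $z$.
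\end{thm}

\section{The symbol of a straight cone}\label{sec:cone}

Let $\Gamma_\alpha$ be the cone generated by $(t\sin\alpha,t\cos\alpha)$, $t>0$. We mark its quantities with the subscript $\alpha$. By \eqref{eq:geom},
\begin{equation}\label{eq:conekernel}
m_\alpha=tt'\sin^2\alpha\,\bigl(1-\cos(\theta-\theta')\bigr),\qquad
\delta_\alpha^2=(t-t')^2+2m_\alpha,\qquad
K^{\Gamma_\alpha}(\br,\br')=\frac{m_\alpha\cot\alpha}{t\,\delta_\alpha^3}.
\end{equation}
Substitute $t=\frac12e^{-s}$ and $t'=\frac12e^{-s'}$, and define on $\R\times\T$
\[
R(s,\theta)=\bigl(2(\cosh s-1)+2\sin^2\alpha\,(1-\cos\theta)\bigr)^{1/2},\qquad
k(s,\theta)=\frac{\cos\alpha\sin^2\alpha\,(1-\cos\theta)}{2\pi R(s,\theta)^3}.
\]
Then $\delta_\alpha=\sqrt{tt'}\,R(s-s',\theta-\theta')$ and $d\sigma_\alpha=t^2\sin\alpha\,ds\,d\theta$, so that
\begin{equation}\label{eq:conv}
K^{\Gamma_\alpha}f(t,\theta)=\int_{\R\times\T}k(s-s',\theta-\theta')\Bigl(\frac{t'}t\Bigr)^{3/2}f(t',\theta')\,ds'\,d\theta' .
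\end{equation}
The function $R$ vanishes only at the origin, near which $R\simeq|s|+|\theta|$. For $|s|\ge1$ we have $R\simeq e^{|s|/2}$. Since $k\lesssim\min(R^{-1},R^{-3})$, it follows that
\begin{equation}\label{eq:L1}
1/R\in L^1(\R\times\T),\qquad e^{bs}k\in L^1(\R\times\T)\quad\text{for }|b|<3/2 .
\end{equation}

We need the following standard properties of Legendre functions \cite[Chapter 14]{DLMF}. The function $P^n_\lambda(x)$ is entire in $\lambda$. For $\lambda\notin\Z$, it spans the solutions of Legendre's equation of degree $\lambda$ and order $n$ that are bounded near $x=1$, and $P^n_\lambda(x)$ and $P^n_\lambda(-x)$ are linearly independent. The denominator of \eqref{eq:Lambda} is their Wronskian, up to sign, and is therefore non-zero for $\lambda\notin\Z$.

\begin{lem}\label{lem:symbol}
For $n\in\Z$ and $-2<\re\lambda<1$,
\begin{equation}\label{eq:symbol}
\Lambda_n(\lambda)=\int_{\R\times\T}e^{(\lambda+1/2)s-in\theta}\,k(s,\theta)\,ds\,d\theta .
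\end{equation}
\end{lem}

\begin{proof}
Call the integral $\mu$. It is holomorphic in the strip by \eqref{eq:L1}, and $\Lambda_n$ is meromorphic, so we may assume that $-1<\re\lambda<0$. Let $f=t^{\lambda-1}e^{in\theta}$ on $\Gamma_\alpha$. By \eqref{eq:conv}, $K^{\Gamma_\alpha}f=\mu f$.

For these $\lambda$, the single layer potential of $f$ converges absolutely and is continuous in $\R^3\setminus\{0\}$. By scaling and rotation, it has the form
\[
Sf=\rho^\lambda u(\varphi)e^{in\theta}
\]
in spherical coordinates, with $u$ continuous on $[0,\pi]$. Since $Sf$ is harmonic for $\varphi\ne\alpha$, the function $u$ solves Legendre's equation in the variable $\cos\varphi$ on each side of $\alpha$. Writing $P=P^n_\lambda$, we conclude that $u=c_1P(\cos\varphi)$ for $\varphi<\alpha$ and $u=c_2P(-\cos\varphi)$ for $\varphi>\alpha$.

Put $x=\cos\alpha$. On the circle $t=1$ we have $\partial_{\bm\nu}=\partial_\varphi$, so continuity and \eqref{eq:jump} give
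\[
c_1P(x)=c_2P(-x),\qquad
1-\mu=-c_1\dot P(x)\sin\alpha,\qquad
1+\mu=-c_2\dot P(-x)\sin\alpha .
\]
Hence $(1-\mu)P(x)\dot P(-x)=(1+\mu)P(-x)\dot P(x)$, that is, $\mu=\Lambda_n(\lambda)$.
\end{proof}

Since $k$ is real and even in each variable, \eqref{eq:symbol} shows that
\begin{equation}\label{eq:sym}
\Lambda_{-n}=\Lambda_n,\qquad\Lambda_n(-1-\lambda)=\Lambda_n(\lambda),\qquad\Lambda_n(-\tfrac12+i\xi)\in\R\quad(\xi\in\R).
\end{equation}
The set $\{e^{bs}k:|b|\le1/2\}$ is compact in $L^1(\R\times\T)$. The Riemann--Lebesgue lemma therefore gives
\begin{equation}\label{eq:RL}
\Lambda_n(\lambda)\to0\quad\text{as }|n|+|\im\lambda|\to\infty,\quad\text{uniformly for }-1\le\re\lambda\le0 .
\end{equation}

\begin{lem}\label{lem:sign}
If $z\notin\Pi_n$, then $W(z,\Pi_n)\le0$.
\end{lem}

\begin{proof}
The positively oriented boundary of the strip $-1<\re\lambda<0$ consists of the lines $\lambda=i\xi$ and $\lambda=-1-i\xi$, with $\xi$ increasing. By \eqref{eq:sym}, $\Lambda_n$ maps each line onto $\Pi_n$ traversed backwards. As $z\neq0$, \eqref{eq:RL} allows us to apply the argument principle. It shows that $-2W(z,\Pi_n)$ is the number of zeros of $\Lambda_n-z$ in the strip.
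\end{proof}

\begin{rmk}\label{rmk:orient}
Our orientation of $\Pi_n$ is that of the Mellin transform in \cite[Theorem 5.5]{HP18}, which equals $\Lambda_n(-1+i\xi)=\Lambda_n(-i\xi)$. The Legendre expression of degree $i\xi$ displayed there traces the same set in the opposite direction.
\end{rmk}

\section{Comparison with the straight cone}\label{sec:compare}

We transplant the part of the cone operator near the vertex to $\Gamma$, using the coordinates $(t,\theta)$. Let $\chi$ be the characteristic function of $\{t<1/2\}$, and put
\[
K_0f=\chi\,K^{\Gamma_\alpha}(\chi f).
\]
The next lemma is the only estimate of $K^\Gamma$ that we need.

\begin{lem}\label{lem:kernel}
\leavevmode
\begin{enumerate}
\item[\rm(a)] The kernel of $K^\Gamma-K_0$ with respect to $d\sigma$ is $O(1/\delta)$.
\item[\rm(b)] The function $t\,K^\Gamma(\br,\br')-t'K^\Gamma(\br',\br)$ is bounded.
\end{enumerate}
\end{lem}

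\begin{proof}
Let $p=-\frac12\langle\ddot\gamma,N\rangle$ and $q(t)=t\dot\gamma_2(t)/\gamma_1(t)$. Both functions belong to $C^1([0,1])$. Indeed, $q$ is the quotient of the $C^1$-function $\dot\gamma_2(t)/(1-t)$ by the strictly positive $C^1$-function $\gamma_1(t)/(t(1-t))$. Also, $q(0)=\cot\alpha$. Expanding $\gamma(t')$ about $t$ in \eqref{eq:geom}, and using \eqref{eq:delta}, we obtain
\begin{equation}\label{eq:taylor}
K^\Gamma(\br,\br')=p(t)\frac{(t-t')^2}{\delta^3}+\frac{q(t)}{t}\,\frac{m}{\delta^3}+O(1).
\end{equation}

For (b), multiply \eqref{eq:taylor} by $t$ and subtract the same expression with $\br$ and $\br'$ interchanged. Since $tp(t)$ and $q(t)$ are Lipschitz, and $m$ and $\delta$ are symmetric, the difference is
\[
O\Bigl(|t-t'|\,\frac{(t-t')^2+m}{\delta^3}\Bigr)+O(1)=O(1).
\]

For (a), note that $q(t)/t=\cot\alpha/t+O(1)$. Thus \eqref{eq:taylor} and \eqref{eq:delta} give
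\[
K^\Gamma(\br,\br')=\frac{m\cot\alpha}{t\,\delta^3}+O(1/\delta).
\]
For $t,t'<1/2$ we have $\gamma_1(t)=t\sin\alpha\,(1+O(t))$ and $|\gamma(t)-\gamma(t')|=|t-t'|(1+O(t+t'))$. Hence the quotients $m_\alpha/m$, $\delta_\alpha/\delta$ and $d\sigma_\alpha/d\sigma$ are all $1+O(t+t')$, and they are bounded away from zero. By \eqref{eq:conekernel}, the kernel of $2\pi K_0$ with respect to $d\sigma$ is therefore
\[
\frac{m\cot\alpha}{t\,\delta^3}\bigl(1+O(t+t')\bigr).
\]
This remains true when $\max(t,t')\ge1/2$, since the kernel is then zero and $t+t'\ge1/2$.

It remains to check that $(t+t')m/t\lesssim\delta^2$. If $t'\le2t$, the left side is at most $3m$. If $t'>2t$, then $m\le2tt'$ shows that it is at most $2t'(t+t')\le12(t-t')^2$. In both cases \eqref{eq:delta} applies.
\end{proof}

\section{Essential spectrum and index on $L^2$}\label{sec:L2}

We treat the two weights at once.

\begin{thm}\label{thm:weighted}
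Let $a\in\{0,1\}$, and let $C_n$ be the closed curve $\xi\mapsto\Lambda_n(-a/2-i\xi)$, $-\infty\le\xi\le\infty$. Then $K^\Gamma$ is bounded on $L^2_a$, and $\sigma_{\ess}(K^\Gamma,L^2_a)=\bigcup_{n\in\Z}C_n$. For $z$ not in this set,
\[
\ind(K^\Gamma-z)=\sum_{n\in\Z}W(z,C_n),
\]
where only finitely many terms are non-zero.
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:weak} and~\ref{lem:kernel}(a), $K^\Gamma-K_0$ is compact on $L^2_a$, so it suffices to consider $K_0$. This operator vanishes on $(1-\chi)L_a^2$ and takes values in $\chi L_a^2$. The formula
\[
Vf(s,\theta)=t^{1+a/2}f(t,\theta),\qquad t=\tfrac12e^{-s},\quad s>0,
\]
defines an isomorphism $V\colon\chi L^2_a\to L^2(\R_+\times\T)$. By \eqref{eq:conv}, $VK_0V^{-1}$ is convolution with the integrable function $e^{(1-a)s/2}k(s,\theta)$, compressed to $\R_+\times\T$. Expanding in Fourier series in $\theta$, we see that $K_0$ is bounded and similar to
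\[
0\oplus\bigoplus_{n\in\Z}T_{h_n},\qquad h_n(s)=e^{(1-a)s/2}\int_\T k(s,\theta)e^{-in\theta}\,d\theta .
\]
By Lemma~\ref{lem:symbol}, $\hat h_n(\xi)=\Lambda_n(-a/2+i\xi)$.

The point $0$ lies on every $C_n$. It also belongs to the essential spectrum, since $K_0$ has an infinite-dimensional kernel. Let $z\ne0$. By \eqref{eq:RL}, $\sup|\hat h_n|\le|z|/2$ for all but finitely many $n$. For those $n$ we have $\|(T_{h_n}-z)^{-1}\|\le2/|z|$, and $z$ is outside $C_n$. Theorem~\ref{thm:krein}, applied to the finitely many remaining summands, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L2}]
For $a=0$ we have $C_n=\Pi_n$, including the orientation. Parts (i) and (ii) follow from Theorem~\ref{thm:weighted}, Lemma~\ref{lem:sign}, and the identity $\Lambda_{-n}=\Lambda_n$. For (iii) we argue as in \cite{HP18}. An eigenfunction in $L^2(\Gamma)$ is also an eigenfunction of the self-adjoint operator $K^\Gamma\colon\E\to\E$, so its eigenvalue is real. Finally, an injective Fredholm operator of index zero is invertible.
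\end{proof}

\section{Essential spectrum on the energy space}\label{sec:E}

We will deduce Theorem~\ref{thm:E} from the case $a=1$ of Theorem~\ref{thm:weighted} by means of the following lemma. Its proof uses the functional calculus of left and right multiplications, a device familiar from double operator integrals \cite{BS03}.

\begin{lem}\label{lem:transfer}
Let $J\colon\mathcal H_1\to\mathcal H_2$ be a bounded injective operator with dense range between Hilbert spaces. Let $T$ be bounded on $\mathcal H_1$, let $A$ be bounded and self-adjoint on $\mathcal H_2$, and suppose that $AJ=JT$. If $C=T^*-T$ is Hilbert--Schmidt, then $A$ is unitarily equivalent to $T+D$ for a Hilbert--Schmidt operator $D$.
\end{lem}

\begin{proof}
In the polar decomposition $J=UB$, the operator $U$ is unitary and $B\ge0$ is injective. Put $\tilde A=U^*AU$ and $D=\tilde A-T$. Then $\tilde AB=BT$, and taking adjoints gives $B\tilde A=T^*B$. Therefore
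\begin{equation}\label{eq:lyap}
BD+DB=CB .
\end{equation}

On the Hilbert space of Hilbert--Schmidt operators, $\mathsf LX=BX$ and $\mathsf RX=XB$ define commuting non-negative bounded operators. Let $\psi(x,y)=y/(x+y)$ on $[0,\infty)^2$, with $\psi(0,0)=0$. This is a bounded Borel function, so $X=\psi(\mathsf L,\mathsf R)C$ is Hilbert--Schmidt. Moreover $(\mathsf L+\mathsf R)X=\mathsf RC$, that is, $BX+XB=CB$.

By \eqref{eq:lyap}, $Y=D-X$ anticommutes with $B$. Hence $Y$ commutes with $B^2$, and so with its non-negative square root $B$. Thus $BY=0$, which gives $Y=0$ and $D=X$.
\end{proof}

The embedding to which we apply the lemma is dual to a fractional Hardy inequality. We include its short proof.

\begin{lem}\label{lem:embed}
The inclusion $L^2(\Gamma)\subset\E$ extends to a bounded injective operator $J\colon L^2_1\to\E$ with dense range.
\end{lem}

\begin{proof}
Let $f\in L^2(\Gamma)$. Clearly $\|(1-\chi)f\|_\E\lesssim\|(1-\chi)f\|_{L^2_0}\lesssim\|f\|_{L^2_1}$. For $t,t'<1/2$ we have $\delta\simeq\delta_\alpha=\sqrt{tt'}\,R$ and $d\sigma\simeq t^2\,ds\,d\theta$. With $g=t^{3/2}\chi|f|$, Young's inequality and \eqref{eq:L1} give
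\[
\|\chi f\|_\E^2\lesssim\iint\frac{g(s,\theta)\,g(s',\theta')}{R(s-s',\theta-\theta')}\,ds\,d\theta\,ds'\,d\theta'
\le\|1/R\|_{L^1}\|g\|^2_{L^2(\R_+\times\T)}\lesssim\|f\|^2_{L^2_1}.
\]
Thus the bounded extension $J$ exists. Its range contains $L^2(\Gamma)$ and is therefore dense.

If $\phi$ is Lipschitz on $\Gamma$, the functional $f\mapsto\int_\Gamma f\phi\,d\sigma$ is continuous in the norm of $L^2_1$, by \eqref{eq:invt}, and in that of $\E=H^{-1/2}(\Gamma)$. So $Jf=0$ implies that $\int_\Gamma f\phi\,d\sigma=0$ for every such $\phi$, whence $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Let $T$ and $A$ denote $K^\Gamma$ acting on $L^2_1$ and on $\E$, respectively. The identity $AJ=JT$ holds on $L^2(\Gamma)$, and hence on $L^2_1$ by continuity.

With respect to the measure $t\,d\sigma$, the operator $T$ has the real kernel $K^\Gamma(\br,\br')/(2\pi t')$. By Lemmas~\ref{lem:weak} and~\ref{lem:kernel}(a) and \eqref{eq:L1}, the absolute value of this kernel also defines a bounded operator, so $T^*$ has the transposed kernel. By Lemma~\ref{lem:kernel}(b), the kernel of $T-T^*$ is
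\[
\frac{t\,K^\Gamma(\br,\br')-t'K^\Gamma(\br',\br)}{2\pi\,tt'}=O\Bigl(\frac1{tt'}\Bigr).
\]
The square of its Hilbert--Schmidt norm is thus $\lesssim\bigl(\int_\Gamma t^{-1}\,d\sigma\bigr)^2$, which is finite by \eqref{eq:invt}.

Lemma~\ref{lem:transfer} now shows that $A$ is unitarily equivalent to a compact perturbation of $T$. By Theorem~\ref{thm:weighted} with $a=1$,
\[
\sigma_{\ess}(K^\Gamma,\E)=\sigma_{\ess}(K^\Gamma,L^2_1)=\bigcup_{n\in\Z}\Sigma_n .
\]
By \eqref{eq:sym} and \eqref{eq:RL}, each $\Sigma_n$ is a compact real interval containing $0$. The union is therefore an interval, and it is compact because it is an essential spectrum. Since $A$ is self-adjoint, the rest of its spectrum consists of isolated real eigenvalues of finite multiplicity.
\end{proof}

\end{document}
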